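\documentclass[pre,amssymb,a4paper,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\EW}{\mathrm{EW}}

\begin{document}

\title{Exact roughness and tagged-particle variance for single-file diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute exactly the global roughness of hard-core particles hopping on a ring, for any number of particles, any density and any time. Although the roughness is defined through tagged positions, it is a sum over unlabeled pairs, and its average reduces to a problem for one free random walk. For an equally spaced initial condition with any integer spacing, the solution also gives a closed formula for the variance of a tagged particle at all times, on the ring and on the infinite lattice. The formulas cover normal diffusion, subdiffusion, saturation and both crossovers. They show that the effective Edwards-Wilkinson equation of Centres and Bustingorry has the right amplitudes in the first two regimes, and that no choice of its parameters reproduces all three. Finally, we prove that every cumulant of the roughness approaches its continuum Edwards-Wilkinson value once many particles are correlated, with an error bound that is uniform in size, spacing and time.
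\end{abstract}

\maketitle

\section{Introduction}

Particles that diffuse along a line and cannot overtake each other undergo single-file diffusion (SFD). The variance $\Delta(t)$ of a tagged particle grows linearly until neighbors meet, and as $t^{1/2}$ afterwards. On a finite ring it eventually becomes linear again~\cite{harris,alexander,beijeren,arratia}.

Centres and Bustingorry~\cite{cb} proposed to follow these regimes through the global roughness $W^2(t)$ of the particle displacements. They considered $N$ lattice particles with hopping rate $\Gamma$, initially a distance $L$ apart. They modeled the roughness by a discrete Edwards-Wilkinson equation (DEWE) with noise intensity $D=\Gamma$ and elasticity $\nu=\Gamma/(L-1)^2$. This elasticity was motivated qualitatively and tested by simulation. Their simulations also indicated that the saturated roughness has the Edwards-Wilkinson (EW) distribution.

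As a large-scale limit, the EW description is now well understood. It follows from the mapping to an interface~\cite{majumdar,gupta} and from harmonization~\cite{lizana2010}. It is also supported by limit theorems for one tagged particle~\cite{jara} and for all of them~\cite{tsunoda}. Convergence rates are known for smooth functionals of the density field, with random initial data and on the diffusive time scale of the ring~\cite{gess}. For fixed initial positions, the long-time amplitude of $\Delta$ is known~\cite{leibovich,kms,sadhu}.

Exact results at finite time are scarcer. On the infinite lattice with independently occupied initial sites, the law of a tagged particle~\cite{ims} and the current-density correlations~\cite{benichou} can be expressed through Fredholm determinants. Other solutions concern Brownian particles~\cite{lizana2008}, the limit of few vacancies~\cite{poncet}, or the random average process, where the equations for tagged positions close~\cite{rajesh}. At half filling, the height fluctuations of the associated interface were computed from a two-particle problem by Abraham, Newman and Sch\"utz~\cite{abraham}. We know of no explicit all-time formula for $W^2$ or $\Delta$ in the model of Ref.~\cite{cb} at general $L$. The obstacle is that the equations for the correlations of tagged positions do not close.

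In the present work we obtain such formulas: Eq.~\eqref{eq:main} for the roughness, and Eqs.~\eqref{eq:ring} and \eqref{eq:line} for the tagged particle. We combine two known ideas. The first is that the mean squared deviation of ordered points on a circle from a regular array is a two-body function. This underlies Watson's statistic~\cite{watson} and Graham's formula for the transport distance on the circle~\cite{graham}. The second is that two-body functions evolve autonomously under symmetric exclusion~\cite{liggett}. We then use the solution to measure the accuracy of the EW description and to correct the crossover points. Finally, we control the whole roughness distribution, from the subdiffusive regime to saturation.

\section{Model system}

We place $N\ge2$ particles on a ring of $M>N$ sites, and write $L=M/N$ for the mean separation. Each particle attempts a jump to each neighboring site at rate $\Gamma$. The jump is suppressed if that site is occupied. Positions are unwrapped, so that $r_j<r_{j+1}$ and $r_{j+N}=r_j+M$. With $u_j=r_j-jL$ and $\overline u=N^{-1}\sum_ju_j$, the instantaneous and mean roughness are
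\begin{equation}
w^2=\frac1N\sum_{j=0}^{N-1}(u_j-\overline u)^2,\qquad W^2(t)=\langle w^2(t)\rangle .
\end{equation}

The ordered initial condition is $r_j(0)=\lfloor jL\rfloor$. Reference~\cite{cb} treats integer $L$, for which $u_j(0)=0$. In that case $\langle u_j\rangle=0$ by reflection symmetry, and $\Delta(t)=\langle u_j^2(t)\rangle$ does not depend on $j$.

We shall use the stirring representation~\cite{liggett}. Each bond carries an independent Poisson clock of rate $\Gamma$, and the contents of its two sites are exchanged when the clock rings. Stirred particles can pass each other, and each performs a free random walk. The set of occupied sites is the same as in the single file.

The results are expressed through one free walk $X_t$ on the integers, which starts at zero and jumps at rate $2\Gamma$ in each direction. Let $Y_t\in\{0,\dots,M-2\}$ be its residue modulo $M-1$. Then
\begin{align}
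\Prob(X_t=x)&=e^{-4\Gamma t}I_x(4\Gamma t),\\
\Prob(Y_t=y)&=\frac1{M-1}\sum_{k=0}^{M-2}e^{-\lambda_kt}\cos\frac{2\pi ky}{M-1},
\qquad \lambda_k=8\Gamma\sin^2\frac{\pi k}{M-1},
\label{eq:Y}
\end{align}
where $I_x$ is a modified Bessel function.

The simulations of Ref.~\cite{cb} use random sequential updates with $\Gamma=1/2$. One update acts as $1+\mathcal L/N$, where $\mathcal L$ is the continuous-time generator. The finite-ring formulas for $W^2$ and $\Delta$ in Sec.~\ref{sec:exact} therefore hold after $Nt$ updates if $e^{-\lambda_kt}$ is replaced by $(1-\lambda_k/N)^{Nt}$.

\section{Exact solution}
\label{sec:exact}

We first remove the labels from the roughness and solve its dynamics for an arbitrary initial configuration. We then specialize to the ordered one and extract the motion of a tagged particle.

\subsection{General results}

Writing the variance of the $u_j$ as a sum over pairs gives
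\begin{equation}
w^2=\frac1{2N^2}\sum_{m=1}^{N-1}\sum_{j=0}^{N-1}(r_{j+m}-r_j-mL)^2 .
\end{equation}
For fixed $m$, the $N$ distances $r_{j+m}-r_j$ have arithmetic mean $mL$ in every configuration. Hence
\begin{equation}
\sum_j(r_{j+m}-r_j-mL)^2=\sum_j(r_{j+m}-r_j-M/2)^2-N(mL-M/2)^2 .
\end{equation}
The summand on the right is the same function of the distance for every $m$. Let $G(d)=G(M-d)$ be the number of ordered pairs of particles at clockwise distance $d$. Summing over $m$,
\begin{equation}
\label{eq:pair}
w^2=\frac1{2N^2}\sum_{d=1}^{M-1}G(d)\,\phi(d)-\frac{L^2(N-1)(N-2)}{24},
\qquad \phi(d)=(d-M/2)^2 .
\end{equation}
This expression contains no labels.

We shall also need its Fourier form. For integers $0\le y\le P$ one has the standard sums
\begin{equation}
\label{eq:trig}
y(P-y)=\frac12\sum_{k=1}^{P-1}\frac{1-\cos(2\pi ky/P)}{\sin^2(\pi k/P)},
\qquad \sum_{k=1}^{P-1}\frac1{\sin^2(\pi k/P)}=\frac{P^2-1}3 .
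\end{equation}
The density modes $\rho_k=\sum_je^{2\pi ikr_j/M}$ satisfy $|\rho_k|^2=N+\sum_dG(d)\cos(2\pi kd/M)$. Using Eq.~\eqref{eq:trig} with $P=M$, Eq.~\eqref{eq:pair} becomes
\begin{equation}
\label{eq:fourier}
w^2=\sum_{k=1}^{M-1}c_k|\rho_k|^2-\frac{L^2-1}{12},
\qquad c_k=\frac1{4N^2\sin^2(\pi k/M)} .
\end{equation}
This is a lattice version of the identity in Refs.~\cite{watson,graham}.

Since $G(d)$ ignores labels, it can be counted with stirred particles. The clockwise distance of two stirred particles jumps by $\pm1$, at rate $2\Gamma$ each, within $\{1,\dots,M-1\}$. In addition, exchanging the two particles produces the transitions $1\leftrightarrow M-1$ at rate $\Gamma$.

Now consider functions that are symmetric under $d\to M-d$. The dynamics preserves this class, and the transitions $1\leftrightarrow M-1$ have no effect on it. We may therefore change their rate to $2\Gamma$. The distance then becomes a free walk on a ring of $M-1$ sites. The function $\phi$ is symmetric, so that
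\begin{equation}
\label{eq:dual}
W^2(t)-W^2(0)=\frac1{2N^2}\sum_{d=1}^{M-1}G_0(d)\,\langle\phi(d+Y_t)-\phi(d)\rangle .
\end{equation}
Here $G_0$ is the initial pair count, and $\phi$ is continued from $\{1,\dots,M-1\}$ with period $M-1$.

For $0\le y\le M-2$ the argument $d+y$ wraps around at most once. With $d'=M-d$ and $z_+=\max(z,0)$,
\begin{equation}
\phi(d+y)=(d+y-M/2)^2-(M-1)\left[(y-d')_++(y+1-d')_+\right].
\end{equation}
We insert this in Eq.~\eqref{eq:dual}. The term linear in $d-M/2$ cancels by the symmetry of $G_0$, and $\sum_dG_0(d)=N(N-1)$. Thus, for any initial configuration,
\begin{equation}
\label{eq:general}
W^2(t)-W^2(0)=\left\langle\frac{N-1}{2N}\,Y_t^2-\frac{M-1}{2N^2}\sum_dG_0(d)\left[(Y_t-d)_++(Y_t+1-d)_+\right]\right\rangle .
\end{equation}

\subsection{Ordered initial condition}

For $r_j(0)=\lfloor jL\rfloor$, the distances $r_{j+m}-r_j$ take only the values $\lfloor mL\rfloor$ and $\lceil mL\rceil$, and their mean is $mL$. For integer $y$, the function $(y-d)_+$ is affine in $d$ between consecutive integers. Therefore, for $0\le y\le M$,
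\begin{equation}
\frac1N\sum_dG_0(d)(y-d)_+=\sum_{m\ge1}(y-mL)_+=\frac{y^2-Ly+\beta(y)}{2L},
\end{equation}
where $\beta(y)=R(L-R)$ and $R=y\bmod L\in[0,L)$. Define
\begin{equation}
U(y)=\tfrac12\left[\beta(y)+\beta(y+1)-(L-1)\right].
\end{equation}
The sum over $d$ in Eq.~\eqref{eq:general} then equals $(N/L)[Y_t^2-(L-1)Y_t+U(Y_t)]$. Collecting terms, we reach our main result,
\begin{equation}
\label{eq:main}
W^2(t)=W^2(0)+\frac{L-1}{2M}\,\big\langle Y_t(M-1-Y_t)\big\rangle-\frac{M-1}{2M}\,\big\langle U(Y_t)\big\rangle .
\end{equation}
Together with Eq.~\eqref{eq:Y}, it gives the roughness as a finite sum for every $N$, $M$ and $t$.

From here on $L\ge2$ is an integer. Then $W^2(0)=0$ and
\begin{equation}
U(y)=R(L-1-R),\qquad R=y\bmod L .
\end{equation}
As a check, take $N=L=2$. The ordered state is left at rate $4\Gamma$ for a state with $w^2=1/4$, and is recovered at rate $2\Gamma$. This gives $W^2=(1-e^{-6\Gamma t})/6$, as does Eq.~\eqref{eq:main}.

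At long times $Y_t$ is uniform. The two averages in Eq.~\eqref{eq:main} become $M(M-2)/6$ and $M(L-1)(L-2)/[6(M-1)]$, so that
\begin{equation}
\label{eq:sat}
W^2(\infty)=\frac{(N-1)L(L-1)}{12}.
\end{equation}

\subsection{Tagged particle}

Let $g_j=r_{j+1}-r_j$, and let $p(t)=\langle G(1)\rangle/N$ be the probability that two consecutive particles are in contact. Each gap with $g_j>1$ allows two jumps: particle $j$ to the right and particle $j+1$ to the left. They change $\sum_ju_j^2$ by $1+2u_j$ and $1-2u_{j+1}$, which add up to $2(1+L-g_j)$. Since $\sum_jg_j=NL$,
\begin{equation}
\sum_{j:\,g_j>1}(1+L-g_j)=N-LG(1).
\end{equation}
The same two jumps change $(\sum_ju_j)^2$ by amounts that add up to $2$. Using $\langle\overline u^{\,2}\rangle=\Delta-W^2$, we obtain
\begin{equation}
\frac{d\Delta}{dt}=2\Gamma(1-Lp),\qquad \frac{d(\Delta-W^2)}{dt}=\frac{2\Gamma}N(1-p).
\end{equation}
Eliminating $p$ gives $(M-1)\Delta=MW^2+2\Gamma(L-1)t$. The variance of a tagged particle is therefore
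\begin{equation}
\label{eq:ring}
\Delta(t)=\frac{L-1}{M-1}\left[2\Gamma t+\frac12\big\langle Y_t(M-1-Y_t)\big\rangle\right]-\frac12\big\langle U(Y_t)\big\rangle .
\end{equation}
Its long-time slope agrees with the known diffusion coefficient on a ring~\cite{beijeren}.

We now let $N\to\infty$ at fixed $L$ and $t$. With probability one, some bond on each side of the origin does not ring before time $t$. The tagged trajectory on a large enough ring then coincides with that on the infinite lattice. Moreover, $|u_0|$ is bounded by the number of attempts of the particle, a Poisson variable of mean $2\Gamma t$. Hence $\Delta$ converges to the variance $\Delta_\infty$ in the infinite file.

On the right side of Eq.~\eqref{eq:ring}, both averaged functions are invariant under $Y_t\to M-1-Y_t$. Also $Y_t(M-1-Y_t)\le(M-1)|X_t|$. Dominated convergence gives
\begin{equation}
\label{eq:lineX}
\Delta_\infty(t)=\tfrac12\big\langle(L-1)|X_t|-U(|X_t|)\big\rangle .
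\end{equation}
Integrating $d\langle|X_t|\rangle/dt=4\Gamma\Prob(X_t=0)$, and writing $s=4\Gamma t$ and $R_x=x\bmod L$,
\begin{equation}
\label{eq:line}
\Delta_\infty(t)=\frac{L-1}2\,se^{-s}\left[I_0(s)+I_1(s)\right]-e^{-s}\sum_{x\ge1}R_x(L-1-R_x)\,I_x(s).
\end{equation}
This holds at all times and for every density $1/L$. It is also the limit of $W^2(t)$.

The function averaged in Eq.~\eqref{eq:lineX} equals $X_t^2$ for $|X_t|<L$, and $L^2-L$ for $|X_t|=L$. This fixes the short-time behavior. For long times, note that $U$ is periodic with mean $(L-1)(L-2)/6$ and that $I_x(s)$ decreases with $x$. Summation by parts then shows that $\langle U(|X_t|)\rangle$ differs from this mean by $O(t^{-1/2})$. At fixed $L$ we find
\begin{equation}
\label{eq:asym}
\Delta_\infty(t)=
\begin{cases}
2\Gamma t-\dfrac{(2\Gamma t)^L}{(L-1)!}+O(t^{L+1}), & t\to0,\\[3mm]
(L-1)\sqrt{\dfrac{2\Gamma t}\pi}-\dfrac{(L-1)(L-2)}{12}+O(t^{-1/2}), & t\to\infty .
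\end{cases}
\end{equation}
The coefficient of $t^{1/2}$ is the known amplitude for fixed initial positions~\cite{kms}. The first correction to it is a constant for every $L\ge3$.

\section{Edwards-Wilkinson description}

With the solution at hand we can quantify the error of an effective linear equation. We consider first the continuum equation and then the DEWE.

\subsection{Effective elasticity}

Let $\partial_tu=\nu\,\partial_j^2u+\zeta$ on a ring of length $N$, with a flat initial condition and $\langle\zeta(j,t)\zeta(j',t')\rangle=2D\,\delta(j-j')\delta(t-t')$. We take the hydrodynamic coefficients~\cite{majumdar,gupta}
\begin{equation}
\nu=\frac\Gamma{L^2},\qquad D=\Gamma\,\frac{L-1}L .
\end{equation}
The Fourier modes are independent complex Gaussian variables, so that~\cite{antal}
\begin{equation}
\label{eq:ew}
w^2_{\EW}=\sum_{k\ge1}b_kE_k,\qquad
b_k=\frac{M(L-1)}{2\pi^2k^2}\left(1-e^{-8\pi^2k^2\Gamma t/M^2}\right),
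\end{equation}
where the $E_k$ are independent exponential variables of unit mean. We claim that $W^2_{\EW}=\sum_kb_k$ satisfies
\begin{equation}
\label{eq:bound}
\left|W^2(t)-W^2_{\EW}(t)\right|\le\frac{(L-1)(L+2)}8\qquad\text{for all $N$, $L$ and $t$.}
\end{equation}
The order $L^2$ cannot be improved, because by Eq.~\eqref{eq:sat} the left side tends to $L(L-1)/12$.

To prove Eq.~\eqref{eq:bound}, set $h(z)=(1-e^{-8\Gamma tz})/z$ and $A(P)=\sum_{k\ge1}h(\pi^2k^2/P^2)$. Then $W^2_{\EW}=(L-1)A(M)/(2M)$. Both $h(z)$ and $1/z-h(z)$ are nonincreasing, and so
\begin{equation}
\label{eq:mono}
0\le h(z')-h(z)\le 1/z'-1/z\qquad\text{for }0<z'\le z .
\end{equation}
Take $P=M-1$ and $\theta_k=\pi k/P$. By Eq.~\eqref{eq:trig},
\begin{equation}
2\langle Y_t(P-Y_t)\rangle-2A(P)=\sum_{\rm in}\left[h(\sin^2\theta_k)-h(\theta_k^2)\right]-\sum_{\rm out}h(\theta_k^2).
\end{equation}
The first sum runs over the nonzero integers in $(-P/2,P/2]$, and the second over the integers outside this interval.

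Each sum lies between zero and its value at $t=\infty$. For the first sum that value is at most $(1-4/\pi^2)(P-1)$. For the second it is larger by exactly $1/3$, by Eq.~\eqref{eq:trig}. Both values are below $2M/3$, so $|\langle Y_t(P-Y_t)\rangle-A(P)|\le M/3$. Equation~\eqref{eq:mono} also gives $0\le A(M)-A(P)\le(M^2-P^2)/6\le M/3$. Finally, $0\le U\le(L-1)^2/4$. By Eq.~\eqref{eq:main}, the error is at most $(L-1)/3+(L-1)^2/8$, which implies Eq.~\eqref{eq:bound}.

\subsection{Crossover points and scaling function}

For large $N$, Eqs.~\eqref{eq:sat}, \eqref{eq:asym} and \eqref{eq:bound} give the three asymptotes
\begin{equation}
W^2(t)\simeq
\begin{cases}
2\Gamma t, & t\ll t_1,\\
(L-1)\sqrt{2\Gamma t/\pi}, & t_1\ll t\ll t_2,\\
NL(L-1)/12, & t_2\ll t .
\end{cases}
\end{equation}
They intersect at
\begin{equation}
t_1=\frac{(L-1)^2}{2\pi\Gamma},\qquad W_1^2=\frac{(L-1)^2}\pi,\qquad
t_2=\frac{\pi N^2L^2}{288\,\Gamma},\qquad W_2^2=\frac{NL(L-1)}{12}.
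\end{equation}

The asymptotes of a DEWE with $N$ beads are $2Dt$, $D\sqrt{2t/(\pi\nu)}$ and $DN/(12\nu)$~\cite{cb}. Matching the first two forces $D=\Gamma$ and $\nu=\Gamma/(L-1)^2$. This accounts for the parameters of Ref.~\cite{cb} and confirms the first crossover point found there. The third asymptote is then too small by the factor $1-1/L$, and $t_2$ is too small by the square of that factor. Thus no pair $(D,\nu)$ reproduces all three regimes at finite $L$.

The three amplitudes do agree as $L\to\infty$, but the crossover functions remain different. At fixed $\tau=\Gamma t/L^2$, the variable $X_t/L$ becomes Gaussian with variance $4\tau$. We use the series $y(1-y)=\sum_{k\ge1}(1-\cos2\pi ky)/(\pi^2k^2)$, valid for $0\le y\le1$, in both terms of Eq.~\eqref{eq:main}. The result is
\begin{equation}
\frac{W^2}{L^2}\longrightarrow\mathcal F_N(\tau)-\mathcal F_1(\tau),\qquad
\mathcal F_N(\tau)=N\sum_{k\ge1}\frac{1-e^{-8\pi^2k^2\tau/N^2}}{2\pi^2k^2}.
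\end{equation}
The dilute roughness is thus the EW roughness of the whole ring minus the EW roughness of a ring of unit length. For $N\to\infty$ it becomes
\begin{equation}
\sqrt{\frac{2\tau}\pi}-\frac1{12}+\sum_{k\ge1}\frac{e^{-8\pi^2k^2\tau}}{2\pi^2k^2}.
\end{equation}

In contrast, an infinite DEWE has roughness $2Dt\,e^{-4\nu t}[I_0(4\nu t)+I_1(4\nu t)]$, whose long-time expansion has no constant term. By Eq.~\eqref{eq:asym}, it cannot equal the roughness of the infinite file for any $L\ge3$. For $L=2$ the last term of Eq.~\eqref{eq:line} vanishes, and the infinite DEWE of Ref.~\cite{cb} gives the exact mean roughness at all times.

\section{Universal roughness distribution}

We now turn to the fluctuations of $w^2$. Define
\begin{equation}
\xi=\min\left(\frac{\sqrt{\Gamma t}}L,\,N\right),\qquad \ell=L\xi,\qquad K=\frac N\xi,\qquad \Lambda=\min(K,\ln\xi).
\end{equation}
One may think of the ring as $K$ correlated regions, each with $\xi$ particles and length $\ell$. Let $\kappa_n$ denote the $n$th cumulant. By Eq.~\eqref{eq:ew}, $\kappa_n(w^2_{\EW})=(n-1)!\sum_kb_k^n$. We shall prove that, whenever $\xi\ge3$,
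\begin{equation}
\label{eq:cum}
\left|\frac{\kappa_n(w^2)}{\kappa_n(w^2_{\EW})}-1\right|\le C_n\frac{\Lambda^{2n}}\xi ,
\end{equation}
where $C_n$ depends only on $n$, and not on $N$, $L$ or $t$. For $t\ge t_2$ the right side is $O(1/N)$.

Below, $C$, $C_0,C_1,\dots$ and $c$ are positive constants that depend only on the orders of the cumulants and moments involved. The symbol $\asymp$ denotes equality up to such constant factors. Wave numbers are taken with $0<|k|\le M/2$, and we put
\begin{equation}
\epsilon_k=\min(1,|k|/K),\qquad e_k=\epsilon_k^2/k^2=1/\max(k^2,K^2).
\end{equation}
Then $c_k\epsilon_k^2\le L^2e_k$ and $b_k\asymp NL^2e_k$, so that
\begin{equation}
\label{eq:size}
\kappa_n(w^2_{\EW})\asymp(NL^2)^nK^{1-2n}=L^{2n}\xi^nK^{1-n}.
\end{equation}
The case $n=1$ of Eq.~\eqref{eq:cum} follows at once from Eq.~\eqref{eq:bound}.

\subsection{Cumulants of the density modes}

The main step is the following bound on joint cumulants of order $m\ge2$:
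\begin{equation}
\label{eq:vertex}
|\kappa(\rho_{k_1},\dots,\rho_{k_m})|\le CN\Lambda^m\,\epsilon_{k_1}\cdots\epsilon_{k_m}.
\end{equation}

Consider a symmetric exclusion process on any finite graph, with occupations $\sigma_x$, started from a fixed configuration of $N'$ particles. Borcea, Br\"and\'en and Liggett proved that, at every time, $\langle\prod_xz_x^{\sigma_x}\rangle\ne0$ when all $\operatorname{Im}z_x>0$ (Ref.~\cite{bbl}, Proposition 5.1). Deducing Gaussian behavior from such a zero-free region is a known strategy~\cite{lprs,glp}. The polynomial is homogeneous, so it is also nonzero when all $\operatorname{Re}z_x>0$.

Let $F_i=\sum_xf_i(x)\sigma_x$, with complex $f_i$ and $|f_i|\le1$. The function $\ln\langle\exp\sum_i\alpha_iF_i\rangle$ is then analytic for $|\alpha_i|\le1/m$. It vanishes at the origin and its real part is at most $N'$. By the Borel-Carath\'eodory inequality, its modulus is at most $2N'$ for $|\alpha_i|\le1/(2m)$. Cauchy's estimate and multilinearity give, for arbitrary $f_i$,
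\begin{equation}
\label{eq:linear}
|\kappa(F_1,\dots,F_m)|\le2(2m)^mN'\prod_i\max|f_i| .
\end{equation}

Since $\epsilon_k\ge1/K$, this proves Eq.~\eqref{eq:vertex} when $K\le C_0\ln\xi$, for any fixed $C_0$. We may thus assume that $K>C_0\ln\xi$ with $C_0$ large. In that case $\ell=\sqrt{\Gamma t}$, $M=K\ell$ and $\Lambda=\ln\xi$.

Divide the bonds of the ring into at most $K$ arcs $B$, each of length between $\ell$ and $3\ell$. Let $Q_x$ be the net number of particles that have crossed from $x$ to $x+1$. With $f_i(x)=e^{2\pi ik_ix/M}/\epsilon_{k_i}$, particle conservation gives
\begin{equation}
\frac{\rho_{k_i}(t)-\rho_{k_i}(0)}{\epsilon_{k_i}}=\sum_BZ_{i,B},\qquad
Z_{i,B}=\sum_{x\in B}\left[f_i(x+1)-f_i(x)\right]Q_x .
\end{equation}
By the choice of $\epsilon_k$, each $f_i$ varies by at most $6\pi$ within an arc.

Each $Z_{i,B}$ is a sum of contributions from stirred particles. Let $J$ be the largest displacement of one such particle up to time $t$. Doob's inequality for the exponential of a free walk gives $\Prob(J\ge a)\le Ce^{-a/\ell}$. The contribution of the particle is at most $C(1+J/\ell)$ in modulus, which allows for windings. It vanishes unless $J\ge d$, where $d$ is the initial distance of the particle from $B$. The particles start $L$ apart, so Minkowski's inequality bounds each moment norm by
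\begin{equation}
\label{eq:norm}
\|Z_{i,B}\|_q\le C\sum_je^{-cd_j/\ell}\le C\xi .
\end{equation}

Now fix arcs $B_1,\dots,B_m$ and a length $a\ge\ell$. Switch off every bond that is farther than $a$ from all these arcs, and keep the same clocks on the other bonds. Write $Z_i=Z_{i,B_i}$, and let $Z_i'$ be the same variable in this cut process. A reflected walk is a folded free walk, so the tail bound on $J$ and Eq.~\eqref{eq:norm} hold in the cut process too.

The two paths of a stirred particle agree until it reaches a bond that is switched off. Its contributions to $Z_i$ and $Z_i'$ can therefore differ only if one of the paths visits both such a bond and $B_i$. That path has $J\ge\max(a/2,d)$. As in Eq.~\eqref{eq:norm}, we get $\|Z_i-Z_i'\|_q\le C\xi e^{-ca/\ell}$. Expanding cumulants in moments and using H\"older's inequality,
\begin{equation}
\label{eq:cut}
|\kappa(Z_1,\dots,Z_m)-\kappa(Z_1',\dots,Z_m')|\le C\xi^me^{-ca/\ell}.
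\end{equation}

We apply this estimate twice. First take $a=C_1\ell\ln\xi$, with $C_1$ so large that the right side is bounded by a constant. For $C_0$ large, the active bonds do not cover the ring. They form segments holding at most $C\xi\ln\xi$ particles in total. On its segment, $Z_i'$ equals $\sum_x\tilde f_i(x)[\sigma_x(t)-\sigma_x(0)]$. Here $\tilde f_i$ has the increments of $f_i$ on $B_i$, is constant on either side, and can be chosen bounded by $6\pi$. Equation~\eqref{eq:linear} then gives
\begin{equation}
\label{eq:near}
|\kappa(Z_1,\dots,Z_m)|\le C\xi\ln\xi .
\end{equation}

Second, let $\delta$ be the largest distance between two of the arcs, and suppose that $\delta\ge C_2\ell$ with $C_2$ large. Take $a=\delta/(4m)$. Every segment has length at most $m(3\ell+2a+2)<\delta$, so the arcs lie in at least two segments. Different segments evolve independently, and the joint cumulant of the $Z_i'$ vanishes. Hence
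\begin{equation}
\label{eq:far}
|\kappa(Z_1,\dots,Z_m)|\le C\xi^me^{-c\delta/\ell}.
\end{equation}

For $y\ge1$, at most $CKy^{m-1}$ choices of arcs have $\delta\le y\ell$. We use Eq.~\eqref{eq:near} up to $y=C_3\ln\xi$, with $C_3$ large, and Eq.~\eqref{eq:far} beyond. The sum over all choices is at most $CK\xi(\ln\xi)^m=CN\Lambda^m$. This proves Eq.~\eqref{eq:vertex}.

\subsection{Cumulants of the roughness}

Let $n\ge2$. We apply to Eq.~\eqref{eq:fourier} the Leonov-Shiryaev formula for cumulants of products~\cite{leonov}:
\begin{equation}
\kappa_n(w^2)=\sum_{k_1,\dots,k_n}c_{k_1}\cdots c_{k_n}\sum_{\Pi}\ \prod_{V\in\Pi}\kappa(V).
\end{equation}
Here $\Pi$ is a partition of the $2n$ factors $\rho_{k_1},\rho_{-k_1},\dots,\rho_{k_n},\rho_{-k_n}$, and $\kappa(V)$ is the joint cumulant of the block $V$. Regard the blocks as vertices and the pairs $(\rho_{k_i},\rho_{-k_i})$ as edges. The sum includes exactly those partitions whose graph is connected.

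The law of the occupations is invariant under translation by $L$. Thus $\kappa(V)=0$ unless the wave numbers in $V$ add up to a multiple of $N$. For a block with one element and $k$ a nonzero multiple of $N$,
\begin{equation}
\langle\rho_k\rangle=Ne^{-\mu_kt}\le Ne^{-16\xi^2},\qquad \mu_k=4\Gamma\sin^2(\pi k/M).
\end{equation}
Since $\epsilon_k=1$ for such $k$, Eq.~\eqref{eq:vertex} holds for $m=1$ with an additional factor $e^{-16\xi^2}$.

Consider a graph with $v$ vertices, and choose a spanning tree. The $n-v+1$ wave numbers outside the tree fix those on the tree modulo $N$. An unrestricted sum of $e_k$ is at most $C/K$. A sum of $e_k$ over one residue class is at most $C/K^2$, because $K\le N$. The graph therefore contributes at most
\begin{equation}
C(L\Lambda)^{2n}N^vK^{-(n-v+1)}K^{-2(v-1)}=C(L\Lambda)^{2n}\xi^vK^{1-n}.
\end{equation}
By Eq.~\eqref{eq:size}, graphs with $v\le n-1$ lie within the error allowed in Eq.~\eqref{eq:cum}. So do graphs with a one-element block, since they have $v\le n+1$ and carry the factor $e^{-16\xi^2}$.

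In the remaining graphs every block is a pair. They are cycles, and there are $2^{n-1}(n-1)!$ of them. Suppose that some edge has $|k|\ge N/2$, and take it as the edge outside the tree. Its sum is at most $C/N=C/(K\xi)$, so these terms also lie within the error. If all $|k_i|<N/2$, conservation modulo $N$ is exact conservation. The cycles then add up to
\begin{equation}
\label{eq:cycles}
(n-1)!\sum_{0<k<N/2}(2c_kS_k)^n,\qquad S_k=\langle|\rho_k|^2\rangle .
\end{equation}

It remains to compare $2c_kS_k$ with $b_k$. We have $\mathcal L\rho_k=-\mu_k\rho_k$. On average $2N(1-p)$ jumps are allowed, and each changes $\rho_k$ by an amount of squared modulus $\mu_k/\Gamma$. Hence $dS_k/dt=-2\mu_k[S_k-N(1-p)]$. For $0<k<N/2$ we have $S_k(0)=0$, and so
\begin{equation}
\label{eq:Sk}
S_k(t)=N\int_0^t2\mu_ke^{-2\mu_k(t-t')}\left[1-p(t')\right]dt' .
\end{equation}

The argument leading to Eq.~\eqref{eq:dual}, applied to the indicator of $\{1,M-1\}$, gives $p(t)=\sum_{m=1}^{N-1}\Prob(Y_t=mL)$. The total variation of $y\mapsto\Prob(Y_t=y)$ around the ring is at most $2\Prob(X_t=0)\le C/\sqrt{\Gamma t}$. Its maximum is therefore at most $1/(M-1)+C/\sqrt{\Gamma t}$. We compare each term of $p$ with the average over $mL\le y<(m+1)L$. These blocks cover all but $L-1$ residues, so that
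\begin{equation}
|p(t)-1/L|\le C\left[(\Gamma t)^{-1/2}+M^{-1}\right].
\end{equation}
This bound decreases in time, while the weight in Eq.~\eqref{eq:Sk} increases with $t'$. Its weighted average is thus at most its plain time average, which is $O(1/\ell)$. Consequently
\begin{equation}
2c_kS_k=\frac{L-1}{2M}\,h\!\left(\sin^2\frac{\pi k}M\right)\left[1+O(\ell^{-1})\right]
=b_k\left[1+O\!\left(\ell^{-1}+k^2/M^2\right)\right].
\end{equation}
Finally, $\sum_{0<k<N/2}(k/M)^2e_k^n$ and $\sum_{k\ge N/2}e_k^n$ are both at most $CK^{1-2n}/\xi$. Expression~\eqref{eq:cycles} is therefore $\kappa_n(w^2_{\EW})[1+O(1/\xi)]$. This completes the proof of Eq.~\eqref{eq:cum}.

\subsection{Limiting distribution}

Normalize $w^2$ and $w^2_{\EW}$ to zero mean and unit variance. Then the largest difference between their distribution functions tends to zero as $\xi\to\infty$, uniformly in $N$, $L$ and $t$.

To see this, take any sequence of parameters with $\xi\to\infty$, and pass to a subsequence along which $t/t_2$ converges in $[0,\infty]$. If the limit is zero, then $K\to\infty$. The normalized EW cumulants are of order $K^{1-n/2}$ by Eq.~\eqref{eq:size}, and the limit law is Gaussian. Otherwise the limit law is that of a sum of independent exponential variables with summable weights. In both cases it is continuous and determined by its moments. By Eq.~\eqref{eq:cum} the single file has the same limit, and continuity makes the convergence of the distribution functions uniform.

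In particular, as $N\to\infty$ the ratio $w^2/W^2$ follows the law of Foltin \textit{et al.}~\cite{foltin} at saturation, as observed numerically in Ref.~\cite{cb}. At fixed $t/t_2$ it follows the law of Antal and R\'acz~\cite{antal}. Both statements hold however $L$ varies with $N$.

\section{Concluding remarks}

We have replaced the effective description of the roughness of a hard-core lattice file by an exact solution, valid for every size, density and time. For equally spaced particles, the same calculation gives the variance of a tagged particle through all its regimes. The continuum EW equation reproduces the mean roughness up to an error of order $L^2$ that grows with neither $N$ nor $t$. It reproduces the whole distribution as soon as many particles are correlated.

The method has two limitations. The tagged-particle formulas need $u_j(0)=0$, and so do not cover an equilibrium initial condition. Also, we have not solved the models with harmonic or inverse-square repulsion studied in Ref.~\cite{cb}, because their pair dynamics does not close.

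Equations~\eqref{eq:pair} and \eqref{eq:fourier}, however, hold configuration by configuration, whatever the interaction. The roughness of a file on a ring can therefore be obtained from unlabeled snapshots or from the structure factor, without tracking individual particles.

\end{document}
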